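\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Reg}{\mathrm{Reg}}
\allowdisplaybreaks

\title{Optimal Regret for Jointly Private Linear Contextual Bandits\\ via Effective Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For linear contextual bandits with adversarial contexts, the standard regret bound under joint differential privacy contains a term of order $\sqrt{T/\varepsilon}$, whereas the known lower bound charges only $d/\varepsilon$ for privacy. Azize and Basu (COLT 2024) asked whether this gap can be closed, and whether privacy can have a merely additive cost. We answer both questions positively. Our policy uses Gaussian noise aligned with the empirical covariance of earlier users, and each user reports only the leading directions of her context relative to that covariance. For every fixed sequence of contexts with $K$ actions in $\R^d$, the regret is $\widetilde O(\sqrt{dT\log K}+d\sqrt{\log K}/\varepsilon)$. This matches the lower bound up to factors logarithmic in $d$, $T$, $K$ and $1/\delta$. For adaptively chosen contexts and any number of actions, the regret is $\widetilde O(d\sqrt T+d^{3/2}/\varepsilon)$. The policy runs in polynomial time.
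\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

We consider a linear contextual bandit whose users require privacy. In round $t=1,\ldots,T$, a new user arrives with a context $X_t=(x_{t,1},\ldots,x_{t,K})$, which consists of $K$ vectors in the unit ball of $\R^d$. A policy selects an action $a_t$ and observes one entry $r_{t,a_t}$ of a reward vector $r_t\in[-1,1]^K$, where
\begin{equation}\label{eq:model}
\E[r_{t,a}\mid X_t,\ \text{the past}]=x_{t,a}^\top\theta^*,\qquad \|\theta^*\|_2\le1 .
\end{equation}
The contexts need not be drawn from any distribution. Performance is measured by the regret
\[
\Reg_T:=\E\sum_{t=1}^T\max_{a}\,(x_{t,a}-x_{t,a_t})^\top\theta^* .
\]
The constraint is $(\varepsilon,\delta)$-joint differential privacy (JDP): the actions shown to the other users must reveal little about the context and rewards of any one user.

Shariff and Sheffet \cite{SS18} introduced this problem and obtained the regret $\widetilde O(d\sqrt T+d^{3/4}\sqrt{T/\varepsilon})$. The known lower bound has order $\sqrt{dT\log K}+d/(\varepsilon+\delta)$ \cite{HZZ22}. Privacy therefore multiplies $\sqrt T$ in the upper bound, but is additive in the lower bound. Azize and Basu \cite{AB24} posed this gap as an open problem. They asked for matching bounds, and whether privacy is asymptotically free without a stochastic model for the contexts. An additive cost was later obtained for independent and identically distributed (i.i.d.) contexts \cite{CLRS25}. To our knowledge, the adversarial case has remained open.

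There are two obstacles. First, isotropic noise on the Gram matrix forces a ridge penalty of order $\sqrt d/\varepsilon$, which widens every confidence interval for the whole horizon. Second, the natural remedy is to whiten the features, but learning a covariance matrix privately in operator norm takes about $d^{3/2}/\varepsilon$ samples \cite{KMS22,N23}. This number already exceeds the target regret $d/\varepsilon$.

A related idea appears in Bayesian regression. Wakayama and Imaizumi \cite{WI23} use one part of a sample to build a Gaussian prior aligned with the leading eigenvectors of its covariance. They let the data determine how many directions are retained, and use the other part for inference. Their error bounds then depend on an effective rank. We use a similar alignment for privacy noise. Earlier users determine the covariance of the Gaussian noise that protects later users. Each user reports a soft projection onto the leading eigenvectors of her own context, measured against that covariance. The effective rank of this projection sets both the weight of her report and the probability of exploring.

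The resulting policy has three properties.
(i) Privacy has an additive cost even for adaptively chosen contexts: the regret is $\widetilde O(d\sqrt T+d^{3/2}/\varepsilon)$ for every $K$ (Theorem~\ref{thm:adaptive}).
(ii) For an arbitrary fixed sequence of contexts, the regret is $\widetilde O(\sqrt{dT\log K}+d\sqrt{\log K}/\varepsilon)$, which is minimax optimal up to logarithmic factors (Theorems~\ref{thm:oblivious} and~\ref{thm:lower}).
(iii) It needs no eigenvalue, margin or diversity condition, and no public data.

The second obstacle is avoided as follows. The $d^{3/2}/\varepsilon$ users needed to learn the covariance only have to supply contexts, so most of them need not be experimented on. Predictions are biased while the covariance is being learned. However, a unit vector $\theta^*$ cannot be large in many directions, and the total bias is only $\widetilde O(d/\varepsilon)$.

\subsection{Related Works}

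Joint differential privacy is due to \cite{KPRU14}. We obtain it by the billboard argument of \cite{HHRRW14} and dyadic aggregation \cite{DNPR10,CSS11}, as did \cite{SS18}. An additive cost of privacy was shown by \cite{HGFD22} for a fixed and public action set. The closest result with private contexts is that of Chen, Li, Rakhlin and Simchi-Levi \cite{CLRS25}. They reweight observations by a privately learned matrix and obtain regret $\sqrt T+1/\varepsilon$, up to polynomial factors in $d$ and logarithms, for i.i.d.\ contexts. We also shrink features by a privately learned matrix, but we cannot rely on past contexts to represent future ones.

Covariance-shaped noise has a history in private estimation. Private preconditioning appears in \cite{KLSU19}, and noise proportional to an empirical covariance appears in \cite{BGSUZ21,BHS23}. The gain from anisotropy, and its limits when the covariance is unknown, are studied in \cite{DJYZZ24,GLSUZ26}.

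Several other ingredients are classical. Elimination in layers, which preserves independence, comes from \cite{A02,CLRS11}. Requesting labels according to the covariates alone is the principle of the selective sampler in \cite{CGO09}. Our two potential arguments are of the kind used for online ridge regression \cite{AW01}. Solving a linear system with an independent estimate of the matrix at each iteration is used in \cite{ABH17}. From \cite{WI23} we take the suggestion of aligning a Gaussian with an empirical covariance, and none of its theorems is needed.

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$ and $\|v\|_A=(v^\top Av)^{1/2}$. The symbols $\|\cdot\|_\op$ and $\|\cdot\|_F$ denote the operator and Frobenius norms, and $\preceq$ is the positive semidefinite order. Throughout, $T\ge2$, $\varepsilon\in(0,1]$, $\delta\in(0,1)$, and
\[
J:=\lceil\log_2T\rceil,\qquad L:=C_0\log(edT),
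\]
where $C_0$ is a sufficiently large absolute constant. The relation $a\lesssim b$ means $a\le Cb$ for an absolute constant $C$ that does not depend on $C_0$. The notation $\widetilde O$ hides powers of $L$ and $\log(e/\delta)$.

\section{Setup and Proposed Method}

\subsection{Setup}

The data of user $t$ are $(X_t,r_t)$. Privacy is required for all data sequences, whether or not they follow \eqref{eq:model}.

\begin{definition}[Joint differential privacy]
A policy is $(\varepsilon,\delta)$-JDP if, for every $t$ and any two data sequences that differ only in user $t$, the two laws $P,P'$ of $(a_s)_{s\ne t}$ satisfy $P(F)\le e^\varepsilon P'(F)+\delta$ for all events $F$.
\end{definition}

This implies the version in \cite{SS18}, which concerns only the actions after round $t$.

The policy has a tuning parameter $\ell\ge1$ and consists of $J$ \emph{levels}. Put
\[
\sigma:=\frac{L^2\sqrt{\log(e/\delta)}}{\varepsilon},\qquad M_0:=L^3\sigma\sqrt d .
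\]
Level $j\in[J]$ uses the parameters
\begin{equation}\label{eq:par}
\Delta:=2^{-j},\qquad N:=\frac{\ell}{\Delta^2}+\frac{\sigma\sqrt\ell}{\Delta},\qquad M:=\max\{N,M_0\},\qquad p:=\frac NM .
\end{equation}
Informally, accuracy $\Delta$ in one direction takes $N$ rewards and $M$ contexts. We omit the index $j$ when discussing a single level. Each level has $J$ \emph{scales}, and scale $i\in[J]$ performs a ridge regression with penalty $4^{-i}$.

\subsection{Preparation: Effective Spectrum of a Context}\label{sec:spectrum}

Suppose we are given symmetric matrices $W_i\succeq\frac12 4^{-i}I$ for $i\in[J]$, and a finite set of vectors $\{x_a\}_{a\in S}$ in the unit ball. Start from an empty list and $D=0$. As long as some $a\in S$ and $i\in[J]$ satisfy $\|x_a\|_{(W_i+D)^{-1}}>1$, append the smallest such $a$ to the list and add $x_ax_a^\top$ to $D$. Let $\kappa$ be the final length of the list. At termination,
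\begin{equation}\label{eq:stop}
\|x_a\|_{(W_i+D)^{-1}}\le1\qquad(a\in S,\ i\in[J]).
\end{equation}
Define $R_0:=I$ and, for $i\in[J]$,
\[
R_i:=W_i(W_i+D)^{-1},\qquad H_i:=R_iD,\qquad P_i:=W_i^{-1/2}H_iW_i^{-1/2}.
\]
The matrix $H_i$ is the parallel sum of $W_i$ and $D$ \cite{AD69}. The matrix $P_i$ is obtained from $W_i^{-1/2}DW_i^{-1/2}$ by replacing each eigenvalue $\lambda$ with $\lambda/(1+\lambda)$. It is thus a soft projection onto the leading eigenvectors. Lemma~\ref{lem:spectrum} shows that $\kappa$ equals the largest of the effective ranks $\tr P_i$, up to logarithmic factors.

These matrices split a feature vector across the scales:
\begin{equation}\label{eq:split}
x=\sum_{i=1}^Ju_i(x)+R_Jx,\qquad u_i(x):=(R_{i-1}-R_i)x .
\end{equation}

\subsection{Design of One Level}

At the start of round $t$, the level holds matrices $W_{i,t}$ and vectors $\widehat\theta_{i,t}$, computed from its earlier releases. It receives a possibly empty set $S_t\subset[K]$ and applies Section~\ref{sec:spectrum} to $\{x_{t,a}\}_{a\in S_t}$. We attach the index $t$ to the resulting objects.

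\textbf{Exploration and Report:}
Define
\[
\pi_t:=\min\{1,p\sqrt{\kappa_t}\},\qquad c_t:=\frac{\pi_t}{p\kappa_t},
\]
with $c_t:=0$ if $\kappa_t=0$. With probability $\pi_t$, the level \emph{explores}: it plays a uniformly random entry $a$ of the list. The report of user $t$ at scale $i$ is
\begin{equation}\label{eq:report}
Q_{i,t}:=c_tH_{i,t},\qquad
y_{i,t}:=\begin{cases}p^{-1}R_{i,t}\,x_{t,a}\,r_{t,a}&\text{if the level explores},\\0&\text{otherwise}.\end{cases}
\end{equation}
The matrix $Q_{i,t}$ is reported whether or not the level explores. Reports are seen only by the policy.

\textbf{Gaussian Noise with Adapted Covariance:}
A dyadic block is a set $B=\{(k-1)2^b+1,\ldots,k2^b\}\subset[T]$ with integers $k\ge1$ and $b\ge0$. Let $V_{i,B}$ be the smallest scalar multiple of $W_{i,\max B}$ such that $V_{i,B}\succeq W_{i,s}$ for all $s\in B$. Put $\widetilde V_{i,B}:=(V_{i,B}^{-1}+I)^{-1}$. At the end of round $\max B$, the level releases
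\begin{align}
Y_{i,B}&:=\sum_{s\in B}y_{i,s}+\frac\sigma p\,V_{i,B}^{1/2}g_{i,B},\label{eq:Y}\\
G^{(m)}_{i,B}&:=\sum_{s\in B}Q_{i,s}+\sigma V_{i,B}^{1/2}Z^{(m)}_{i,B}\widetilde V_{i,B}^{1/2}\qquad(m=0,\ldots,3J).\label{eq:G}
\end{align}
All entries of $g_{i,B}\in\R^d$ and $Z^{(m)}_{i,B}\in\R^{d\times d}$ are independent standard Gaussians.

\textbf{Estimation:}
Let $\mB_t$ be the partition of $[t-1]$ into at most $J$ dyadic blocks given by the binary expansion of $t-1$. Define
\[
\widehat U^{(m)}_{i,t}:=4^{-i}I+\frac1M\sum_{h=1}^i4^{h-i}\sum_{B\in\mB_t}G^{(m)}_{h,B},\qquad
\widehat b_{i,t}:=\frac1M\sum_{h=1}^i4^{h-i}\sum_{B\in\mB_t}Y_{h,B}.
\]
Let $W_{i,t}$ be the symmetric part of $\widehat U^{(0)}_{i,t}$ if that matrix is $\succeq\frac124^{-i}I$, and let $W_{i,t}=I$ otherwise. Starting from $\theta^{(0)}=0$, iterate
\begin{equation}\label{eq:iterate}
\theta^{(m)}:=\theta^{(m-1)}+W_{i,t}^{-1}\bigl(\widehat b_{i,t}-\widehat U^{(m)}_{i,t}\theta^{(m-1)}\bigr),
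\end{equation}
and set $\widehat\theta_{i,t}:=\theta^{(3J)}$. Thus copy $m=0$ fixes the geometry and the other copies are used for estimation. Following \eqref{eq:split}, the level predicts
\[
f_t(x):=\sum_{i=1}^Ju_{i,t}(x)^\top\widehat\theta_{i,t}+(R_{J,t}x)^\top\widehat\theta_{J,t}.
\]

\subsection{Policy}

In round $t$, level $1$ receives $[K]$, and the levels are visited in increasing order. If level $j$ explores, its action is $a_t$ and all later levels receive the empty set. Otherwise it passes on the set
\begin{equation}\label{eq:elim}
\Bigl\{a\in S_t:\ f_t(x_{t,a})\ge\max_{a'\in S_t}f_t(x_{t,a'})-2\tau_j\Bigr\},\qquad\tau_j:=L^42^{-j}.
\end{equation}
If no level explores, the policy plays the first action passed on by level $J$. Lemma~\ref{lem:spectrum} gives $\kappa_t\le LJd$, so a round takes a number of matrix operations that is polynomial in $d$, $K$ and $\log T$.

\section{Theoretical Guarantee}

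The privacy guarantee needs no assumption beyond the bounds on features and rewards.

\begin{theorem}\label{thm:privacy}
For every $\ell\ge1$, the policy is $(\varepsilon,\delta)$-JDP.
\end{theorem}

\subsection{Baseline Case: Adaptively Chosen Contexts}

We first allow the contexts to react to the policy.

\begin{assumption}\label{ass:adaptive}
Model \eqref{eq:model} holds. The context $X_t$ may depend on $\theta^*$ and on everything before round $t$, including the releases.
\end{assumption}

\begin{theorem}\label{thm:adaptive}
Under Assumption~\ref{ass:adaptive}, the policy with $\ell=d$ satisfies, for every $K$,
\[
\Reg_T\lesssim L^7d\sqrt T+L^{10}\,\frac{d^{3/2}\sqrt{\log(e/\delta)}}{\varepsilon}.
\]
\end{theorem}

The leading term involves neither $\varepsilon$ nor $\delta$. The privacy term of \cite{SS18} is the geometric mean of $T$ and $d^{3/2}/\varepsilon$. Up to logarithmic factors, ours is therefore smaller whenever theirs is below the trivial bound $T$.

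\subsection{Advanced Case: Optimal Dependence on the Dimension}

We next use the usual setting for non-private bounds of order $\sqrt{dT\log K}$ \cite{A02,CLRS11,LWZ19}.

\begin{assumption}\label{ass:oblivious}
Model \eqref{eq:model} holds. The contexts form an arbitrary deterministic sequence, which may depend on $\theta^*$, and $r_1,\ldots,r_T$ are independent.
\end{assumption}

\begin{theorem}\label{thm:oblivious}
Under Assumption~\ref{ass:oblivious}, the policy with $\ell=\log(eK)$ satisfies
\[
\Reg_T\lesssim L^7\sqrt{dT\log(eK)}+L^{10}\,\frac{d\sqrt{\log(eK)\log(e/\delta)}}{\varepsilon}.
\]
\end{theorem}

By conditioning on the contexts, the theorem also covers i.i.d.\ users with any context distribution. The matching lower bound is known \cite{CLRS11,HZZ22}. We include a short proof so that both bounds refer to exactly the same model.

\begin{theorem}\label{thm:lower}
Let $K\ge2$, $\delta\le\varepsilon$ and $T\ge\max\{d^2,d^{3/2}/\varepsilon\}$. For every $(\varepsilon,\delta)$-JDP policy, some instance satisfying Assumption~\ref{ass:oblivious} has $\Reg_T\gtrsim\sqrt{dT}+d/\varepsilon$.
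\end{theorem}

In this range, the minimax regret is therefore $\sqrt{dT}+d/\varepsilon$ up to factors logarithmic in $d$, $T$, $K$ and $1/\delta$.

\section{Proof Overview and Discussion}

\subsection{Proof Overview}

Fix a level. The noiseless counterparts of $\widehat U^{(m)}_{i,t}$ and $\widehat\theta_{i,t}$ are
\[
U_{i,t}:=4^{-i}I+\frac1M\sum_{h=1}^i4^{h-i}\sum_{s<t}Q_{h,s},\qquad
\bar\theta_{i,t}:=\theta^*-4^{-i}U_{i,t}^{-1}\theta^* .
\]
If $S_t\ne\emptyset$ and $\pi_t<1$, define the bias of round $t$ as
\[
\beta_t:=\sum_{i=1}^J\max_{a\in S_t}\bigl|u_{i,t}(x_{t,a})^\top(\bar\theta_{i,t}-\theta^*)\bigr| .
\]
Otherwise no prediction is used, and we set $\beta_t:=0$. Let $\mE_0$ be the event that $\|Z^{(0)}_{i,B}\|_\op\le\sqrt{dL}$ for all levels, scales and blocks. The regret bounds follow from three propositions.

\begin{proposition}\label{prop:explore}
On $\mE_0$, every level satisfies $\sum_{t}\pi_t\le L^3dN$.
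\end{proposition}

\noindent\textbf{Proof Outline of Proposition~\ref{prop:explore}.}
The noise has the shape of the matrix that it perturbs, so $W_{i,t}$ approximates $U_{i,t}$ multiplicatively. Each report then raises $\sum_i\log\det U_{i,t}$ by at least $\pi_t/N$, up to a logarithmic factor.

\begin{proposition}\label{prop:bias}
On $\mE_0$, every level satisfies $\sum_t\beta_t\lesssim L^{3/2}\sqrt d\,M_0$.
\end{proposition}

\noindent\textbf{Proof Outline of Proposition~\ref{prop:bias}.}
The piece $u_{i,t}(x)$ lies in the directions covered by the report $Q_{i,t}$. A large bias on any action therefore decreases $\|\theta^*\|^2_{U_{i,t}^{-1}}$, which can only happen a limited number of times. We combine this potential with the previous one by the Cauchy--Schwarz inequality.

\begin{proposition}\label{prop:variance}
In the setting of either Theorem~\ref{thm:adaptive} or Theorem~\ref{thm:oblivious}, the following holds with probability at least $1-1/T$. The event $\mE_0$ occurs, and for every level, every round with $\pi_t<1$ and every $a\in S_t$,
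\[
|f_t(x_{t,a})-x_{t,a}^\top\theta^*|\le L^4\Delta+\beta_t .
\]
\end{proposition}

\noindent\textbf{Proof Outline of Proposition~\ref{prop:variance}.}
The iteration \eqref{eq:iterate} is a contraction. Under Assumption~\ref{ass:adaptive}, we bound the norm of its error. Under Assumption~\ref{ass:oblivious}, the directions to be evaluated are independent of the rewards of the level and of the copies $m\ge1$. Scalar concentration then replaces $\sqrt d$ by $\sqrt{\log(eK)}$.

\subsection{Role of the Effective Rank}

The normalization by $\sqrt{\kappa_t}$ is what removes polynomial dependence on $K$. A projection of rank $\kappa$ has Frobenius norm $\sqrt\kappa$, so privacy allows it the weight $\kappa^{-1/2}$. A context of large rank thus teaches less about each direction, and its bias is removed more slowly. On the other hand, the weighted projection has trace $\sqrt\kappa$, so such contexts can occur less often. In Proposition~\ref{prop:bias} the two effects cancel exactly.

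\section{Conclusion}

We have determined the minimax regret of jointly private linear contextual bandits for arbitrary context sequences, up to logarithmic factors. We close with two perspectives on the result.

\subsection{Private Sequential Decisions}

An additive cost of privacy does not require stochastic contexts, and for fixed sequences this cost is linear in the dimension. Some finer questions remain. We have not optimized the logarithmic factors, and we do not know whether $\sqrt{\log K}$ is needed in the privacy term. For exponentially many actions, or for adaptively chosen contexts, our bounds place that term between $d/\varepsilon$ and $d^{3/2}/\varepsilon$. The case $\delta=0$ is not covered.

\subsection{Spectrally Adapted Gaussians}

In \cite{WI23}, aligning a Gaussian with the empirical spectrum concentrates prior mass in the directions that matter for prediction. Here the same alignment places noise in the directions where the data can absorb it. In both cases, the analysis relies on separating the randomness that shapes the Gaussian from the randomness used for estimation.

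\appendix

\section{Proof of Theorem~\ref{thm:privacy}}

\begin{lemma}\label{lem:spectrum}
The construction of Section~\ref{sec:spectrum} terminates. For all $i\in[J]$ and $x\in\{x_a\}_{a\in S}$:
\begin{enumerate}
\item[(a)] $0\preceq P_i\preceq I$ and $R_iDR_i^\top\preceq H_i\preceq D$;
\item[(b)] $\|R_ix\|_{W_i^{-1}}\le1$, and $x-R_ix=D^{1/2}v$ for some $v$ with $\|v\|_2\le1$;
\item[(c)] $\|z\|_{H_i}^2=\min\{\|z_1\|_{W_i}^2+\|z_2\|_D^2:z_1+z_2=z\}$ for all $z\in\R^d$;
\item[(d)] $\tr P_i\le\kappa\le L\sum_{h=1}^J\tr P_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D_i=W_i^{-1/2}DW_i^{-1/2}$. Each step at least doubles one of the determinants $\det(W_i+D)$ and decreases none. After $k$ steps, $\|D_i\|_\op\le2\cdot4^Jk$, and so
\begin{equation}\label{eq:greedy}
k\log2\le\sum_i\log\det(I+D_i)\le Jd\log(1+2\cdot4^Jk).
\end{equation}
Since $\log(1+z)\le\sqrt z$, this gives $k\lesssim J^2d^24^J$. Hence the construction terminates, with $\log(1+\|D_i\|_\op)\lesssim\log(edT)$.

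We have $P_i=D_i(I+D_i)^{-1}$ and $W_i^{-1/2}R_iDR_i^\top W_i^{-1/2}=D_i(I+D_i)^{-2}$, which give (a). For (b), put $w=(W_i+D)^{-1}x$. Then $R_ix=W_iw$ and $x-R_ix=Dw$, while \eqref{eq:stop} says that $\|w\|_{W_i}^2+\|w\|_D^2\le1$. After whitening by $W_i$ and diagonalizing $D_i$, part (c) is the scalar identity $\min_{z_1+z_2=z}(z_1^2+\lambda z_2^2)=\lambda z^2/(1+\lambda)$.

For (d), $\tr P_i=\tr\{D(W_i+D)^{-1}\}$ is a sum of $\kappa$ terms, each at most $1$ by \eqref{eq:stop}. For the other inequality, apply
\[
\log(1+\lambda)\le\{1+\log(1+\lambda)\}\frac{\lambda}{1+\lambda}
\]
to the eigenvalues of each $D_i$ in the first inequality of \eqref{eq:greedy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:privacy}]
Consider one report, and omit its indices. We have $c^2\kappa\le1$ and $\tr D\le\kappa$. By Lemma~\ref{lem:spectrum},
\begin{equation}\label{eq:sens}
p\|y\|_{W^{-1}}\le1,\qquad
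\tr(W^{-1}QW^{-1}Q)=c^2\tr P^2\le1,\qquad
\tr(QW^{-1}Q)\le c^2\tr H\le1 .
\end{equation}
If the round belongs to a block $B$, then $V=V_{i,B}\succeq W$. Since $\widetilde V^{-1}=V^{-1}+I$, it follows that
\[
p\|V^{-1/2}y\|_2\le1,\qquad\|V^{-1/2}Q\widetilde V^{-1/2}\|_F^2\le2 .
\]

Fix the random seeds that decide, in each round, whether and how the levels explore. The reports and the action of user $s$ are then functions of her own data and the earlier releases. The matrix $V_{i,B}$ is a function of the releases that precede those of block $B$.

Now change the data of user $t$. Given all preceding releases, the law of a release with $t\notin B$ does not change. If $t\in B$, an invertible linear map determined by the preceding releases turns \eqref{eq:Y} or \eqref{eq:G} into a Gaussian vector with covariance $\sigma^2I$, whose mean changes by at most $2\sqrt2$. Counting levels, scales, blocks and copies, there are at most $J^2(J+1)(3J+2)\le10J^4$ such releases. Lemma~\ref{lem:tools}(a) applies with
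\[
\rho=\frac{40J^4}{\sigma^2}\le\frac{\varepsilon^2}{16\log(e/\delta)} .
\]
It shows that the two laws of the whole sequence of releases satisfy the $(\varepsilon,\delta)$ inequality. The actions $(a_s)_{s\ne t}$ are the same function of this sequence under both data sets. Averaging over the seeds completes the proof.
\end{proof}

\section{Proofs of Propositions~\ref{prop:explore}--\ref{prop:variance}}

We fix a level and put $U_{0,t}=I$. The matrix $U_{i,t}$ is nondecreasing in $t$. Also $\|Q_{h,s}\|_\op\le c_s\kappa_s\le1/p$ and $pM=N\ge4$. Hence, for $0\le h\le i$ and $t\le T+1$,
\begin{equation}\label{eq:nest}
4^{h-i}U_{h,t}\preceq U_{i,t},\qquad4^{-i}I\preceq U_{i,t}\preceq2TI .
\end{equation}
The matrix noise is
\begin{equation}\label{eq:E}
E^{(m)}_{i,t}:=\widehat U^{(m)}_{i,t}-U_{i,t}
=\frac\sigma M\sum_{h=1}^i\sum_{B\in\mB_t}4^{h-i}V_{h,B}^{1/2}Z^{(m)}_{h,B}\widetilde V_{h,B}^{1/2}.
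\end{equation}
We set $\gamma:=3\sigma J^2\sqrt{dL}/M$. Since $M\ge M_0$, we have $\gamma\le1/4$.

\subsection{Lemmas for the Geometry}

\begin{lemma}\label{lem:geometry}
On $\mE_0$, for all $t\le T$, $1\le h\le i\le J$ and $B\in\mB_t$,
\[
\tfrac34U_{i,t}\preceq W_{i,t}\preceq\tfrac54U_{i,t},\qquad4^{h-i}V_{h,B}\preceq3U_{i,t}.
\]
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=1$, $\mB_1$ is empty and $W_{i,1}=U_{i,1}$. Let $t>1$, $B\in\mB_t$ and $b=\max B<t$. For $s\in B$, the induction hypothesis gives $W_{h,s}\preceq\frac54U_{h,b}\preceq\frac53W_{h,b}$. Thus $V_{h,B}\preceq\frac53W_{h,b}\preceq3U_{h,t}$, and \eqref{eq:nest} gives the second claim.

The sum \eqref{eq:E} has at most $J^2$ terms, and $\widetilde V_{h,B}\preceq V_{h,B}$. Therefore
\[
\|U_{i,t}^{-1/2}E^{(0)}_{i,t}U_{i,t}^{-1/2}\|_\op\le\gamma\le\tfrac14 .
\]
The symmetric part of $\widehat U^{(0)}_{i,t}$ thus lies between $\frac34U_{i,t}$ and $\frac54U_{i,t}$. In particular it is $\succeq\frac124^{-i}I$, so it equals $W_{i,t}$.
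\end{proof}

\begin{lemma}\label{lem:pieces}
On $\mE_0$, for all $i\in[J]$, $x=x_{t,a}$ with $a\in S_t$, and $z\in\R^d$,
\[
\|R_{i,t}x\|_{U_{i,t}^{-1}}\le\sqrt{5/4},\qquad
\|u_{i,t}(x)\|_{U_{i,t}^{-1}}\le4,\qquad
|z^\top u_{i,t}(x)|\le5\|z\|_{H_{i,t}} .
\]
\end{lemma}

\begin{proof}
Omit $t$. The first bound follows from Lemmas~\ref{lem:spectrum}(b) and~\ref{lem:geometry}, and it also holds for $i=0$. Since $U_i\succeq U_{i-1}/4$, we obtain $\|u_i(x)\|_{U_i^{-1}}\le3\sqrt{5/4}\le4$. Consequently $\|u_i(x)\|_{W_i^{-1}}\le3\sqrt{5/3}\le4$.

Next, $u_i(x)=(x-R_ix)-(x-R_{i-1}x)=D^{1/2}v$ with $\|v\|_2\le2$, by Lemma~\ref{lem:spectrum}(b). For any decomposition $z=z_1+z_2$,
\[
|z^\top u_i(x)|\le4\|z_1\|_{W_i}+2\|z_2\|_D\le5\bigl(\|z_1\|_{W_i}^2+\|z_2\|_D^2\bigr)^{1/2}.
\]
Minimizing and using Lemma~\ref{lem:spectrum}(c) gives the last bound.
\end{proof}

\subsection{Exploration and Bias}

Let $A_{i,t}:=U_{i,t+1}-U_{i,t}$. By \eqref{eq:sens}, $Q_{h,t}\preceq W_{h,t}$. On $\mE_0$, Lemma~\ref{lem:geometry} and \eqref{eq:nest} then give
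\begin{equation}\label{eq:incr}
\frac{Q_{i,t}}M\preceq A_{i,t}\preceq\frac{5J}{4M}U_{i,t}\preceq U_{i,t}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:explore}]
We use \eqref{eq:incr} and $\log(1+z)\ge z/2$ on $[0,1]$ to get
\[
\log\frac{\det U_{i,t+1}}{\det U_{i,t}}\ge\frac12\tr(U_{i,t}^{-1}A_{i,t})
\ge\frac3{8M}\tr(W_{i,t}^{-1}Q_{i,t})=\frac{3c_t}{8M}\tr P_{i,t}.
\]
By Lemma~\ref{lem:spectrum}(d), the sum of the right side over $i$ is at least $3c_t\kappa_t/(8ML)=3\pi_t/(8NL)$. By \eqref{eq:nest}, the sum of the left side over $i$ and $t$ is at most $Jd\log(2T4^J)\lesssim J^2d$. Hence $\sum_t\pi_t\lesssim LJ^2dN$, which proves the claim for large $C_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
If $\kappa_t=0$, then $R_{i,t}=I$ for all $i$, and $\beta_t=0$. So only rounds with $\kappa_t\ge1$ and $\pi_t<1$ contribute. If such a round exists, then $p<1$ and hence $M=M_0$. In such a round, $1/c_t=\sqrt{\kappa_t}=\pi_t/p$. With $z_{i,t}:=\bar\theta_{i,t}-\theta^*=-4^{-i}U_{i,t}^{-1}\theta^*$, Lemma~\ref{lem:pieces} yields
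\[
\beta_t\le5\sqrt{\pi_t/p}\,\sum_{i=1}^J\|z_{i,t}\|_{Q_{i,t}} .
\]
By \eqref{eq:incr}, $U_{i,t}^{-1}-U_{i,t+1}^{-1}\succeq\frac12U_{i,t}^{-1}A_{i,t}U_{i,t}^{-1}$. Therefore
\[
\sum_t\|z_{i,t}\|_{Q_{i,t}}^2
\le2M\,16^{-i}\sum_t\Bigl(\|\theta^*\|^2_{U_{i,t}^{-1}}-\|\theta^*\|^2_{U_{i,t+1}^{-1}}\Bigr)\le2M\,4^{-i}.
\]
Proposition~\ref{prop:explore} gives $\sum_t\pi_t/p\le L^3dM$. By the Cauchy--Schwarz inequality,
\[
\sum_t\beta_t\le5\sum_{i=1}^J\sqrt{L^3dM}\,\sqrt{2M4^{-i}}\lesssim L^{3/2}\sqrt d\,M_0 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:variance}}

Let $\mE\subset\mE_0$ be the event that all $\|Z^{(m)}_{i,B}\|_\op$ and all $\|g_{i,B}\|_2$, at all levels, are at most $\sqrt{dL}$. By Lemma~\ref{lem:tools}(b), each of these bounds fails with probability at most $e^{-L/8}$. Thus $\mE$ has probability at least $1-1/(2T)$.

\textbf{Step (i): Reduction.}
Fix $i$ and $t$, and omit them from the notation. Call $u$ a \emph{test vector} if $u=u_{i,t}(x_{t,a})$, or if $i=J$ and $u=R_{J,t}x_{t,a}$, for some $a\in S_t$. On $\mE_0$, test vectors satisfy $\|u\|_{U^{-1}}\le4$ by Lemma~\ref{lem:pieces}. We will show that on $\mE$, outside an event of probability $\lesssim dJ^2e^{-L}$, all test vectors satisfy
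\begin{equation}\label{eq:goal}
|u^\top(\widehat\theta-\bar\theta)|\lesssim L^{5/2}\Delta .
\end{equation}

This suffices for the following reason. By a union bound, \eqref{eq:goal} and $\mE$ hold for all levels, scales and rounds with probability at least $1-1/T$. By \eqref{eq:split}, the error $f_t(x)-x^\top\theta^*$ consists of $J+1$ terms of the form \eqref{eq:goal}, a term bounded by $\beta_t$, and $(R_{J,t}x)^\top(\bar\theta_{J,t}-\theta^*)$. The last term is at most $2\Delta$ in absolute value, because
\[
\|\bar\theta_{J,t}-\theta^*\|_{U_{J,t}}=4^{-J}\|\theta^*\|_{U_{J,t}^{-1}}\le2^{-J}.
\]
The total is at most $L^4\Delta+\beta_t$ for large $C_0$.

\textbf{Step (ii): The iteration.}
Put $e_m:=\theta^{(m)}-\bar\theta$ and $\zeta:=\widehat b-U\bar\theta$. Since $U\bar\theta=(U-4^{-i}I)\theta^*$,
\begin{equation}\label{eq:zeta}
\zeta=\frac1M\sum_{s<t}\sum_{h=1}^i4^{h-i}(y_{h,s}-Q_{h,s}\theta^*)
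+\frac\sigma N\sum_{h=1}^i\sum_{B\in\mB_t}4^{h-i}V_{h,B}^{1/2}g_{h,B}.
\end{equation}
Let $\E_s$ denote expectation given the past, the context $X_s$ and the set $S_s$. By \eqref{eq:model}, \eqref{eq:report} and Lemma~\ref{lem:spectrum}(a),
\begin{equation}\label{eq:moments}
\E_sy_{h,s}=Q_{h,s}\theta^*,\qquad
\E_sy_{h,s}y_{h,s}^\top\preceq\frac{c_s}pR_{h,s}D_sR_{h,s}^\top\preceq\frac{Q_{h,s}}p .
\end{equation}
The iteration \eqref{eq:iterate} reads
\begin{equation}\label{eq:rec}
e_m=(I-W^{-1}U)e_{m-1}+W^{-1}\bigl(\zeta-E^{(m)}\theta^{(m-1)}\bigr).
\end{equation}
On $\mE_0$, the eigenvalues of $U^{1/2}W^{-1}U^{1/2}$ lie in $[4/5,4/3]$. By \eqref{eq:nest}, $\|\bar\theta\|_2\le1$ and $\|e_0\|_U\le\sqrt{2T}$. Because $\widetilde V_{h,B}\preceq I$ and $\widetilde V_{h,B}\preceq V_{h,B}$, Lemma~\ref{lem:geometry} gives
\begin{equation}\label{eq:cap}
2^{h-i}\|\theta^{(m)}\|_{\widetilde V_{h,B}}\le\|\bar\theta\|_2+2^{h-i}\|e_m\|_{V_{h,B}}\le\sqrt3\,(1+\|e_m\|_U).
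\end{equation}
On $\mE$, it follows from \eqref{eq:E} that $\|E^{(m)}\theta^{(m-1)}\|_{U^{-1}}\le\gamma(1+\|e_{m-1}\|_U)$. Since $\gamma\le1/4$, \eqref{eq:rec} gives $\|e_m\|_U\le\frac23\|e_{m-1}\|_U+\frac43(\|\zeta\|_{U^{-1}}+\gamma)$. Hence
\begin{equation}\label{eq:norm}
\|e_m\|_U\le(2/3)^m\sqrt{2T}+4\bigl(\|\zeta\|_{U^{-1}}+\gamma\bigr).
\end{equation}
We also note that $(2/3)^{3J}\sqrt{2T}\lesssim2^{-J}\le\Delta$.

\textbf{Step (iii): The baseline case, $\ell=d$.}
Here \eqref{eq:par} gives $\sqrt{d/N}\le\Delta$ and $\sigma\sqrt d/N\le\Delta$. Thus $\gamma\lesssim L^{5/2}\Delta$. On $\mE$, the Gaussian part of \eqref{eq:zeta} has $U^{-1}$-norm $\lesssim\sigma J\sqrt{dL}/N\lesssim L^{3/2}\Delta$.

The other part is $\Xi_t:=\sum_{s<t}\xi_s$, where $\xi_s:=\eta_s-\E_s\eta_s$ and $\eta_s:=M^{-1}\sum_{h\le i}4^{h-i}y_{h,s}$. Replace $\xi_s$ by zero once a matrix drawn before round $s$ has violated the bound defining $\mE_0$. This changes nothing on $\mE_0$. Lemma~\ref{lem:geometry} and Proposition~\ref{prop:explore} hold for the rounds up to that time, since their proofs use only earlier draws.

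In those rounds, \eqref{eq:sens} and \eqref{eq:nest} give $\|\eta_s\|_{U_{i,s}^{-1}}\le3/N$, and $\eta_s=0$ unless the level explores. Therefore
\[
\|\xi_s\|_{U_{i,s}^{-1}}\le\frac6N,\qquad\sum_s\E_s\|\xi_s\|_{U_{i,s}^{-1}}^2\le\frac{9L^3d}N .
\]
Take $\lambda=\sqrt{N/d}/(6L)$, which is at most $N/6$. By Lemma~\ref{lem:cosh} and $U_{i,s+1}^{-1}\preceq U_{i,s}^{-1}$, the process
\[
\cosh\bigl(\lambda\|\Xi_s\|_{U_{i,s}^{-1}}\bigr)\exp\Bigl(-\lambda^2\sum_{s'<s}\E_{s'}\|\xi_{s'}\|^2_{U_{i,s'}^{-1}}\Bigr)
\]
is a supermartingale that starts at $1$. The sum in the exponent, multiplied by $\lambda^2$, is at most $L/4$. By Markov's inequality, $\|\Xi_t\|_{U^{-1}}\lesssim L/\lambda\lesssim L^2\Delta$ with probability at least $1-e^{-L}$. Now \eqref{eq:norm} gives $\|e_{3J}\|_U\lesssim L^{5/2}\Delta$, which implies \eqref{eq:goal}.

\textbf{Step (iv): The advanced case, $\ell=\log(eK)$.}
At most one level observes a reward in each round, and that level is selected before the reward is seen. We may therefore give each level its own independent copy of $r_1,\ldots,r_T$ without changing the law of the process.

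Condition on all the randomness of the earlier levels and on the matrices $Z^{(0)}$ of all levels, and suppose that $\mE_0$ holds. The contexts are deterministic, and no level is affected by later ones. Hence the sets $S_1,\ldots,S_T$ of the present level are now fixed. By induction on the round, so are all its matrices $W,D,R,Q,U,V$, its probabilities $\pi_s$ and its test vectors. This is where we use that $Q_{h,s}$ does not depend on whether the level explores. The tuples $(y_{h,s})_{h\in[J]}$ for different $s$, the vectors $g_{h,B}$ and the matrices $Z^{(m)}_{h,B}$ with $m\ge1$ remain independent, and \eqref{eq:moments} remains valid.

Let $v$ be a fixed vector with $\|v\|_U\le1$. For each $h$, the variables $M^{-1}4^{h-i}v^\top(y_{h,s}-Q_{h,s}\theta^*)$, $s<t$, are independent and centred. They are bounded by $3\cdot2^{h-i}/N$, by \eqref{eq:sens}, \eqref{eq:nest} and Lemma~\ref{lem:geometry}. Their total variance is at most $4^{h-i}/N$, by \eqref{eq:moments}. The Gaussian part of $v^\top\zeta$ has variance at most $4J\sigma^2/N^2$. Applying Lemma~\ref{lem:tools}(c) for each $h$, we find that with probability at least $1-(2J+2)e^{-z}$,
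\begin{equation}\label{eq:scalar}
|v^\top\zeta|\lesssim\sqrt{\frac zN}+\frac zN+\frac{\sigma\sqrt{Jz}}N .
\end{equation}
By \eqref{eq:par}, the right side is $\lesssim L\Delta$ for $z=\ell L$, and $\lesssim L\Delta/\sqrt\ell$ for $z=L$. Use the latter choice for the $d$ columns of $U^{-1/2}$. With probability at least $1-d(2J+2)e^{-L}$, this gives
\begin{equation}\label{eq:zetanorm}
\|\zeta\|_{U^{-1}}\lesssim L\Delta\sqrt{d/\ell}.
\end{equation}

The matrix $E^{(m)}$ is independent of $\theta^{(m-1)}$. Given $\theta^{(m-1)}$, the variable $v^\top E^{(m)}\theta^{(m-1)}$ is thus a centred Gaussian. By \eqref{eq:E} and \eqref{eq:cap}, its standard deviation is at most $3\sigma J(1+\|e_{m-1}\|_U)/M$. With probability at least $1-2e^{-\ell L}$,
\begin{equation}\label{eq:matnoise}
|v^\top E^{(m)}\theta^{(m-1)}|\lesssim\frac{\sigma J\sqrt{\ell L}}M\,(1+\|e_{m-1}\|_U).
\end{equation}

For a test vector $u$, unrolling \eqref{eq:rec} gives
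\[
u^\top e_{3J}=u^\top(I-W^{-1}U)^{3J}e_0+\sum_{m=1}^{3J}v_m^\top\bigl(\zeta-E^{(m)}\theta^{(m-1)}\bigr),
\]
where $v_m:=W^{-1}(I-UW^{-1})^{3J-m}u$. These vectors are fixed by the conditioning, and $\|v_m\|_U\lesssim3^{m-3J}$. Apply \eqref{eq:scalar} with $z=\ell L$, and \eqref{eq:matnoise}, to each of them after normalization. There are at most $2K$ test vectors and $Ke^{-\ell L}\le e^{-L}$, so the total failure probability is $\lesssim J^2e^{-L}$.

On $\mE$, we insert \eqref{eq:norm} and \eqref{eq:zetanorm}, and use $\sum_m3^{m-3J}(2/3)^{m-1}\sqrt{2T}\lesssim1$. The result is
\[
|u^\top e_{3J}|\lesssim L\Delta+\frac{\sigma J\sqrt{\ell L}}M\Bigl(1+L\Delta\sqrt{d/\ell}\Bigr)\lesssim L^{3/2}\Delta .
\]
The last inequality uses $M\ge\sigma\sqrt\ell/\Delta$ and $M\ge L^3\sigma\sqrt d$. This proves \eqref{eq:goal}.\qed

\section{Proofs of Theorems~\ref{thm:adaptive} and~\ref{thm:oblivious}}

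Work on the event of Proposition~\ref{prop:variance} and fix a round. Write $\mu_a=x_{t,a}^\top\theta^*$. Let $S^j$ and $\beta_t^j$ be the input set and the bias of level $j$, let $S^{J+1}$ be the output of level $J$, and put $\mu^j=\max_{a\in S^j}\mu_a$.

Suppose that level $j$ is reached and does not explore. Then $\pi_t<1$ almost surely, so its predictions have error at most $\tau_j+\beta_t^j$. Rule \eqref{eq:elim} implies
\[
\mu^{j+1}\ge\mu^j-2\beta_t^j,\qquad\mu_a\ge\mu^j-4\tau_j-2\beta_t^j\quad(a\in S^{j+1}).
\]
For the first inequality, either a best action of $S^j$ survives, or the action with the largest prediction beats it by more than $2\tau_j$ and hence has mean at least $\mu^j-2\beta_t^j$.

Say that the round ends at $j\le J$ if level $j$ explores, and at $J+1$ if no level does. By the two inequalities, a round that ends at $j$ has regret at most
\[
8L^42^{-j}+2\sum_{j'<j}\beta_t^{j'} .
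\]
For $j=1$, this holds because the regret of a round is at most $2$.

Let $n_j$ be the number of rounds that end at $j$. For $j\le J$, Proposition~\ref{prop:explore} and $\Pr(\mE_0^c)\le1/T$ give $\E n_j=\E\sum_t\pi_t\le\min\{T,2L^3dN\}$. By \eqref{eq:par},
\[
2^{-j}\,\E n_j\le\min\Bigl\{\Delta T,\frac{2L^3d\ell}\Delta\Bigr\}+2L^3d\sigma\sqrt\ell
\le\sqrt{2L^3d\ell T}+2L^3d\sigma\sqrt\ell .
\]
Moreover $2^{-J-1}n_{J+1}\le1$. By Proposition~\ref{prop:bias}, the biases of all levels and rounds sum to $\lesssim JL^{9/2}d\sigma$. The complement of the event of Proposition~\ref{prop:variance} contributes at most $2$ to the regret. Altogether,
\[
\Reg_T\lesssim L^7\sqrt{d\ell T}+L^8d\sigma\sqrt\ell .
\]
Substituting $\sigma$ and the two values of $\ell$ proves both theorems.\qed

\section{Proof of Theorem~\ref{thm:lower}}

Let $n=\lfloor T/d\rfloor\ge T/(2d)$, and let $\alpha=c\max\{n^{-1/2},(n\varepsilon)^{-1}\}$ for a small absolute constant $c$. The condition on $T$ gives $\alpha\sqrt d\le2c$. Draw $\theta^*$ uniformly from $\{-\alpha,\alpha\}^d$.

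For each $i\in[d]$, assign $n$ rounds in which the features are the $i$th coordinate vector and its negative, repeated if $K>2$. Their rewards are $\omega_t$ and $-\omega_t$, where the signs $\omega_t$ are independent with mean $\theta^*_i$. In any remaining round, all features and rewards are zero.

Fix a round $t$ assigned to $i$, and compare the laws of $a_t$ under two parameters that differ only in coordinate $i$. By Pinsker's inequality, their total variation distance is $\lesssim\alpha\sqrt n$. For a second bound, change the mean of one earlier sign $\omega_s$ at a time. By JDP, each change alters the probability of an event concerning $a_t$ by at most $\alpha(e^\varepsilon-1+\delta)\le3\alpha\varepsilon$. The distance is therefore also at most $3n\varepsilon\alpha$.

For small $c$, one of these two bounds is at most $1/2$. On average over $\theta^*$, the policy then selects the wrong sign in round $t$ with probability at least $1/4$, and loses $2\alpha$ when it does. The average regret is at least $nd\alpha/2\gtrsim\sqrt{dT}+d/\varepsilon$.\qed

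\section{Supportive Results}

\begin{lemma}\label{lem:tools}
The following are standard; see \cite{BS16} for (a) and \cite{V18} for (b) and (c).
\begin{enumerate}
\item[(a)] Consider two laws of a finite sequence of vectors. Suppose that, given any values of the preceding vectors, the $k$th vector is Gaussian with covariance $\sigma^2I$ under both laws, with means at distance at most a constant $s_k$. If $\sum_ks_k^2/(2\sigma^2)\le\rho$, then the laws satisfy the $(\rho+2\sqrt{\rho\log(1/\delta)},\delta)$ privacy inequality.
\item[(b)] For a standard Gaussian matrix $Z\in\R^{d\times d}$ and $z\ge0$, $\Pr(\|Z\|_\op>2\sqrt d+z)\le e^{-z^2/2}$. The same bound holds for the norm of a standard Gaussian vector in $\R^d$.
\item[(c)] A sum of independent centred variables that are bounded by $b$ and have total variance at most $w$ has absolute value at most $\sqrt{2wz}+bz$ with probability at least $1-2e^{-z}$.
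\end{enumerate}
\end{lemma}

The last lemma is the one-step inequality in the martingale argument of Pinelis \cite{P94}.

\begin{lemma}\label{lem:cosh}
If $\xi$ is a centred random vector with $\|\xi\|_2\le1$, then for every fixed vector $z$,
\[
\E\cosh\|z+\xi\|_2\le\cosh(\|z\|_2)\exp\bigl(\E\|\xi\|_2^2\bigr).
\]
\end{lemma}

\begin{proof}
The Hessian of $w\mapsto\cosh\|w\|_2$ has eigenvalues $\cosh\|w\|_2$ and $\sinh(\|w\|_2)/\|w\|_2\le\cosh\|w\|_2$. Hence $\varphi(s)=\cosh\|z+s\xi\|_2$ satisfies $\varphi''(s)\le\|\xi\|_2^2e^{s}\cosh\|z\|_2$ on $[0,1]$. Since $\E\varphi'(0)=0$ and $\int_0^1(1-s)e^s\,ds\le1$, Taylor's formula gives $\E\varphi(1)\le\cosh(\|z\|_2)(1+\E\|\xi\|_2^2)$.
\end{proof}

\end{document}
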